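# A pigeonhole proof of the duality theorem for the maximal operator on variable Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p_-\le p_+<\infty$. We give a one-page proof of the theorem of Diening and Karlovich that, on a space of homogeneous type, the Hardy–Littlewood maximal operator is bounded on $L^{p(\cdot)}$ if and only if it is bounded on $L^{p'(\cdot)}$. After the usual reduction to dyadic cubes, the proof consists of one elementary pointwise inequality and the pigeonhole principle. The same argument proves Lerner's recent theorem on concave Banach function spaces, on every space of homogeneous type.

## 1. Introduction

Let $(X,d,\mu)$ be a space of homogeneous type. Thus $d$ is a quasi-metric, with $d(x,y)\le\kappa(d(x,z)+d(z,y))$ for some $\kappa\ge1$. The balls $B(x,r)=\{y:d(x,y)<r\}$ are measurable, and
$$0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty .$$
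Write $\langle h\rangle_Q=\mu(Q)^{-1}\int_Qh\,d\mu$. The maximal operator is $Mh(x)=\sup_{B\ni x}\langle|h|\rangle_B$, where the supremum is over balls.

For a measurable exponent $p$ with essential infimum $p_-$ and essential supremum $p_+$, the space $L^{p(\cdot)}$ is defined by
$$\varrho_p(h)=\int_X|h(x)|^{p(x)}\,d\mu(x),\qquad \|h\|_p=\inf\{\lambda>0:\varrho_p(h/\lambda)\le1\}.$$
The conjugate exponent is given by $1/p(x)+1/p'(x)=1$.

**Theorem 1** (Karlovich [5, Theorem 1.1]). *Let $(X,d,\mu)$ be a space of homogeneous type and let $1<p_-\le p_+<\infty$. Then $M$ is bounded on $L^{p(\cdot)}$ if and only if it is bounded on $L^{p'(\cdot)}$.*

### Previous proofs

Diening [1, Theorem 8.1] proved the theorem on $\mathbb R^n$ by characterizing the boundedness of $M$ through averaging operators. Lerner [6] gave another proof, which allows certain weights. Karlovich [5] adapted it to spaces of homogeneous type. His proof uses an $\mathcal A_\infty$ criterion from [4], a Calderón–Zygmund decomposition, and four lemmas of reverse Hölder type.

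Two shorter routes appeared in 2026.

* Shalukhina [9] gave a short proof of Diening's averaging criterion on unbounded spaces of homogeneous type with a Borel-semiregular measure. The criterion is self-dual, so it implies Theorem 1 for those spaces. The proof uses a reverse Hölder inequality, self-improvement, a Jensen-type inequality with summable error, and a Calderón–Zygmund decomposition.

* Lerner [7] proved Nieraeth's conjecture: if $M$ is bounded on an $s$-concave Banach function space over $\mathbb R^n$, with $1<s<\infty$, then it is bounded on the associate space. This contains Diening's duality theorem, and it is the simplest earlier argument that I know. Lerner first proves the Fefferman–Stein inequality for the dyadic sharp function. To do so he builds a stopping tree, divides it into restart and continuation cubes, groups these into coronas, and iterates a pruning estimate to get geometric decay. He then applies that inequality to the adjoint of the linearized maximal operator.

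### What is new

The contribution of this note is the proof, and in particular Lemma 3. Let $F$ be the image of $f\ge 0$ under the adjoint of a linearized dyadic maximal operator $M_{\mathcal Q}$. We cut $F$ into $N$ disjointly supported pieces $F_N,\dots,F_{2N-1}$, roughly according to the leading binary digits of its values. Lemma 3 says that *every* piece controls the whole function:
$$F\le 2M_{\mathcal Q}(F_j+jf).$$
Since $p_+<\infty$, *some* piece has small norm when $N$ is large. That term can be absorbed, and the theorem follows.

There is no sharp function, sparse family, corona decomposition, reverse Hölder inequality or iteration. We do not use the Lebesgue differentiation theorem or compare the measure of a cube with that of its parent. Bounded spaces and atoms need no separate treatment. Section 4 shows that the same argument gives Lerner's duality theorem on all spaces of homogeneous type. We do not reprove the averaging criterion of [1, 9].

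Some ingredients are known. Passing to the adjoint of a linearization is standard. Estimate (4) below is a form of the oscillation estimate in the appendix of [7], and is familiar from the Garsia–Neveu lemma for martingales. The idea of playing concavity against the boundedness of $M$ underlies the decay estimates in [1, 6, 7]. Lerner [7] also sorts stopping generations into residue classes, although he does this to obtain lacunarity and then sums over all the classes.

## 2. Standard facts

We use the following basic properties, for both $p$ and $p'$; see [2, Chapters 2 and 3].

* The norm $\|h\|_p$ is monotone in $|h|$, and $0\le h_n\uparrow h$ implies $\|h_n\|_p\uparrow\|h\|_p$.
* $\|h\|_p\le1$ if and only if $\varrho_p(h)\le1$, and $\|h\|_p=1$ if and only if $\varrho_p(h)=1$.
* Hölder's inequality holds: $\int|gh|\,d\mu\le2\|g\|_{p'}\|h\|_p$.

Bounded functions supported on sets of finite measure belong to both spaces. Hence functions in either space are integrable on such sets.

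A family $\mathcal Q$ of measurable sets of finite positive measure is *nested* if any two members are disjoint or one contains the other. Put
$$M_{\mathcal Q}h=\sup_{Q\in\mathcal Q}\langle|h|\rangle_Q\,\chi_Q .$$
The geometry of $X$ enters only through the following weak form of the adjacent dyadic systems of Hytönen and Kairema [3]. On $\mathbb R^n$ it is the one-third trick. The proofs in [5, 7, 9] use the same reduction. For completeness, the appendix gives a short proof.

**Lemma 2.** *There are a constant $C$ and countable nested families $\mathcal D^1,\dots,\mathcal D^K$ with the following properties. Every $Q\in\bigcup_t\mathcal D^t$ lies in a ball of measure at most $C\mu(Q)$. Every ball $B$ lies in some $Q\in\bigcup_t\mathcal D^t$ of measure at most $C\mu(B)$.*

Consequently, at every point,
$$C^{-1}\max_tM_{\mathcal D^t}h\le Mh\le C\max_tM_{\mathcal D^t}h. \tag{1}$$
As in [5], the statement of Theorem 1 treats $Mh$ as measurable. Nothing depends on this convention, since by (1) it is always comparable to a measurable function.

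## 3. Proof of Theorem 1

For a function $F\ge0$ and an integer $j\ge1$, define
$$\Lambda_j=\bigcup_{k\in\mathbb Z}\big(j2^k,(j+1)2^k\big],\qquad F_j=F\,\chi_{\{F\in\Lambda_j\}} .$$

**Lemma 3.** *Let $\mathcal Q$ be a finite nested family, and let $E_Q\subseteq Q$, $Q\in\mathcal Q$, be pairwise disjoint measurable sets. Let $f\ge0$ be integrable on each $Q$, and put*
$$F=\sum_{Q\in\mathcal Q}a_Q\chi_Q,\qquad a_Q=\frac1{\mu(Q)}\int_{E_Q}f\,d\mu. \tag{2}$$
*Then for every integer $j\ge1$,*
$$F\le2M_{\mathcal Q}(F_j+jf). \tag{3}$$

*Proof.* Fix $x$ with $F(x)>0$. Choose $k\in\mathbb Z$ so that $\lambda=j2^k$ satisfies $\lambda<F(x)\le2\lambda$. The members of $\mathcal Q$ containing $x$ form a chain. Add up their coefficients, starting from the largest set, and let $Q$ be the set at which the sum first exceeds $\lambda$:
$$\sum_{P\supsetneq Q}a_P\le\lambda<\sum_{P\supseteq Q}a_P .$$
By nestedness, $0<F-\lambda\le\sum_{P\subseteq Q}a_P\chi_P$ on $Q$. Hence
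$$\int_Q(F-\lambda)\,d\mu\le\sum_{P\subseteq Q}\int_{E_P}f\,d\mu\le\int_Qf\,d\mu. \tag{4}$$

Consider any point of $Q$. If $F\le\lambda+2^k$ there, then $F_j=F>\lambda$. Otherwise $j(F-\lambda)>j2^k=\lambda$. In both cases
$$\lambda\le F_j+j(F-\lambda).$$
Averaging over $Q$ and using (4), we get
$$F(x)\le2\lambda\le2\langle F_j+jf\rangle_Q\le 2M_{\mathcal Q}(F_j+jf)(x).\qquad\square$$

**Proposition 4.** *Let $1<p_-\le p_+<\infty$ and $A\ge1$, and put $N=\lceil(4A)^{p_+}\rceil$. If $\mathcal Q$ is a finite nested family and $\|M_{\mathcal Q}h\|_p\le A\|h\|_p$ for all $h\in L^{p(\cdot)}$, then*
$$\|M_{\mathcal Q}g\|_{p'}\le16AN\|g\|_{p'}\qquad\text{for all }g\in L^{p'(\cdot)}.$$

*Proof.* **Linearize.** The function $G=M_{\mathcal Q}g$ is bounded and supported on a set of finite measure. We may therefore assume that $g\ge0$ and $\|G\|_{p'}=1$. Put $f=G^{p'-1}$. Then $f^p=fG=G^{p'}$, so $\|f\|_p=1$ and $\int fG\,d\mu=1$.

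Enumerate $\mathcal Q$, and assign each point of $\bigcup\mathcal Q$ to the first set containing it at which the maximum defining $G$ is attained. This gives disjoint measurable sets $E_Q\subseteq Q$ with $G=\sum_Q\langle g\rangle_Q\chi_{E_Q}$. With $F$ as in (2),
$$1=\int fG\,d\mu=\sum_{Q}\langle g\rangle_Q\int_{E_Q}f\,d\mu=\int gF\,d\mu\le2\|g\|_{p'}\|F\|_p. \tag{5}$$
Here $0<\|F\|_p<\infty$, because $F\ne0$ and the sum in (2) is finite. It remains to show that $\|F\|_p\le8AN$.

**Choose a small piece.** For each $k$, the intervals $(j2^k,(j+1)2^k]$ with $N\le j<2N$ partition $(N2^k,N2^{k+1}]$. So $\Lambda_N,\dots,\Lambda_{2N-1}$ partition $(0,\infty)$, and
$$\sum_{j=N}^{2N-1}\varrho_p\Big(\frac{4AF_j}{\|F\|_p}\Big)=\varrho_p\Big(\frac{4AF}{\|F\|_p}\Big)\le(4A)^{p_+}\le N .$$
One of these $N$ terms is at most $1$. For that $j$,
$$\|F_j\|_p\le\frac{\|F\|_p}{4A}. \tag{6}$$

**Absorb.** By (3) and (6),
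$$\|F\|_p\le2A\big(\|F_j\|_p+2N\|f\|_p\big)\le\tfrac12\|F\|_p+4AN. \tag{7}$$
Thus $\|F\|_p\le8AN$. $\square$

*Proof of Theorem 1.* Suppose that $M$ is bounded on $L^{p(\cdot)}$, with norm $\|M\|$. By (1), Proposition 4 applies with $A=\max(1,C\|M\|)$ to every finite $\mathcal Q\subseteq\mathcal D^t$. Letting $\mathcal Q$ increase to $\mathcal D^t$ gives $\|M_{\mathcal D^t}g\|_{p'}\le16AN\|g\|_{p'}$. By (1) again,
$$\|Mg\|_{p'}\le16\,CKAN\,\|g\|_{p'} .$$
For the converse, exchange $p$ and $p'$. $\square$

## 4. The same proof for Banach function spaces

This section is not needed for Theorem 1. Let $Y\neq\{0\}$ be a Banach function space on $X$. We use only that $Y$ is a normed space of a.e. finite measurable functions with the ideal property: if $h\in Y$ and $u$ is measurable with $|u|\le|h|$, then $u\in Y$ and $\|u\|_Y\le\|h\|_Y$. The associate space $Y'$ has norm
$$\|g\|_{Y'}=\sup_{\|f\|_Y\le1}\int|fg|\,d\mu .$$

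**Theorem 5.** *Let $X$ be a space of homogeneous type. Suppose that there are $s,L\in[1,\infty)$ such that*
$$\Big(\sum_i\|h_i\|_Y^s\Big)^{1/s}\le L\Big\|\sum_ih_i\Big\|_Y \tag{8}$$
*for all finite families of disjointly supported $h_i\in Y$. If $M$ is bounded on $Y$, then it is bounded on $Y'$.*

Inequality (8) is the definition of $s$-concavity restricted to disjointly supported functions. So for $X=\mathbb R^n$ we recover [7, Corollary 1.4].

*Proof.* If $0\ne h\in Y$, then $Mh\in Y$ is finite a.e. and has a positive lower bound on each ball. Hence $h$ is integrable on balls, and $\chi_B\in Y$ for every ball $B$. It follows that functions in $Y'$ are integrable on balls too.

Put $A=\max(1,C\|M\|_{Y\to Y})$ and $N=\lceil(4AL)^s\rceil$. Fix a finite $\mathcal Q\subseteq\mathcal D^t$, a function $0\le g\in Y'$, and any $f\ge0$ with $\|f\|_Y\le1$. Define $E_Q$ and $F$ as in Proposition 4; then $F\in Y$. By (8), some $j$ with $N\le j<2N$ satisfies
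$$\|F_j\|_Y\le LN^{-1/s}\|F\|_Y\le\frac{\|F\|_Y}{4A}.$$
As in (7), Lemma 3 gives $\|F\|_Y\le8AN$. Therefore
$$\int fM_{\mathcal Q}g\,d\mu=\int gF\,d\mu\le8AN\|g\|_{Y'} .$$
Let $\mathcal Q$ increase to $\mathcal D^t$, take the supremum over $f$, and use (1). $\square$

## Appendix. A direct proof of Lemma 2

Lemma 2 is contained in [3]. Since we need only nested families, and not partitions of $X$, a simpler construction suffices. It is a variant of the "cores" of balls used by Schul [8]. Balls are regarded as having a specified centre and radius. For $B=B(z,r)$ we write $B^*=B(z,2\kappa r)$.

**Colouring.** For $k\in\mathbb Z$, let $Z_k\subseteq X$ be a maximal set of points at mutual distances at least $2^k$. A ball $B(x,R2^k)$ with $R\ge1$ contains at most $n(R,\kappa,C_\mu)$ points of $Z_k$. Indeed, the balls of radius $2^{k-1}/\kappa$ around these points are disjoint and lie in $B(x,2\kappa R2^k)$, and by doubling each has at least a fixed fraction of its measure. In particular, $Z_k$ is countable.

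Consider the balls $B_{k,z}=B(z,\kappa2^{k+1})$ with $z\in Z_k$. By the preceding bound, each $B_{k,z}^*$ meets a bounded number of the balls $B_{k,z'}^*$. For each $k$, colour the balls $B_{k,z}$ greedily with a bounded number of colours, so that balls of the same colour have disjoint dilates $B^*$. Fix an integer $m$ with $2^m\ge4\kappa^2$, and sort all the balls by colour and by $k$ modulo $m$. This gives classes $\mathcal B^1,\dots,\mathcal B^K$ such that, within each class:

* distinct balls of equal radius have disjoint dilates $B^*$;
* unequal radii differ by a factor of at least $4\kappa^2$.

Call a family of balls *connected* if its intersection graph is connected.

**Claim.** *A finite nonempty connected family $\mathcal C\subseteq\mathcal B^t$ has exactly one ball $B$ of largest radius, and $\bigcup\mathcal C\subseteq B^*$.*

We use induction on the size of $\mathcal C$. Delete the balls of the largest radius $r$, and let $U$ be the union of a connected component of what remains. By induction, $U$ lies in a ball of radius at most $2\kappa\cdot r/(4\kappa^2)=r/(2\kappa)$. So any two points of $U$ are at distance less than $r$. Since $\mathcal C$ is connected, $U$ meets a deleted ball $B$, and hence $U\subseteq B^*$.

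Thus every member of $\mathcal C$ lies in $B^*$ for some deleted ball $B$. These dilates are pairwise disjoint, so connectedness forces there to be only one. This proves the claim.

**The nested families.** For $B\in\mathcal B^t$ of radius $r$, consider the balls of $\mathcal B^t$ of radius at most $r$. Let $Q(B)$ be the union of the connected component of $B$ in this family. It is a countable union of balls, so it is measurable. The claim, applied to finite chains starting at $B$, gives
$$B\subseteq Q(B)\subseteq B^* .$$
If $B'\in\mathcal B^t$ has radius at most $r$ and $Q(B')$ meets $Q(B)$, then joining chains shows that $Q(B')\subseteq Q(B)$. Hence $\mathcal D^t=\{Q(B):B\in\mathcal B^t\}$ is nested. By doubling, $\mu(B^*)\le C\mu(B)\le C\mu(Q(B))$, which is the first assertion of Lemma 2.

Finally, given a ball $B(x,r)$, choose $k$ with $2^{k-1}<r\le2^k$. By maximality there is $z\in Z_k$ with $d(x,z)<2^k$. Then
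$$B(x,r)\subseteq B_{k,z}\subseteq Q(B_{k,z})\subseteq B_{k,z}^*\subseteq B(x,10\kappa^3r),$$
and doubling gives the second assertion. $\square$

## References

1. L. Diening, *Maximal function on Musielak–Orlicz spaces and generalized Lebesgue spaces*, Bull. Sci. Math. 129 (2005), 657–700.
2. L. Diening, P. Harjulehto, P. Hästö and M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.
3. T. Hytönen and A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012), 1–33.
4. A. Karlovich, *Hardy–Littlewood maximal operator on the associate space of a Banach function space*, Real Anal. Exchange 44 (2019), 119–140.
5. A. Karlovich, *Hardy–Littlewood maximal operator on reflexive variable Lebesgue spaces over spaces of homogeneous type*, Studia Math. 254 (2020), 149–178; arXiv:1808.06913.
6. A. K. Lerner, *On a dual property of the maximal operator on weighted variable $L^p$ spaces*, Contemp. Math. 693 (2017), 283–300; arXiv:1509.07664.
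7. A. K. Lerner, *Dual boundedness of the maximal operator on concave Banach function spaces*, arXiv:2608.01140 (2026).
8. R. Schul, *Subsets of rectifiable curves in Hilbert space – the analyst's TSP*, J. Anal. Math. 103 (2007), 331–375.
9. A. Shalukhina, *A short route to Diening's averaging criterion in spaces of homogeneous type*, arXiv:2611.15808 (2026).
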